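# One-dimensional Anderson localization: eigenfunction statistics at all higher commensurability anomalies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anomalous statistics of normalized eigenfunctions in the weakly disordered Anderson chain has so far been solved only at the filling factor $f=\frac12$. We solve it at every other rational filling $f=p/q$, for Gaussian disorder of variance $w$ and across the anomaly window. The leading anomaly of the generating function is found in terms of Bessel functions, and its amplitude is proved to be nonzero for all $p/q$. The anomaly of the $m$-th moment of $|\psi|^2$ has relative order exactly $w^{2q-2-m}$ for integer $2\le m\le q$, and $w^{q-2}$ for all other $m>1$. The line shapes are explicit. At the center of the window, the anomaly of the inverse participation ratio is positive for odd $q$ and negative for even $q$. All remainders are estimated.

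—*Introduction.* A weakly disordered chain is sensitive to commensurability between the wavelength and the lattice constant. We consider the Anderson model [1]

$$\psi_{j+1}+\psi_{j-1}=(\varepsilon_j-E)\psi_j,\qquad |j|\le L,\tag{1}$$

with hard walls and independent Gaussian $\varepsilon_j$ of zero mean and variance $w$. Without disorder $E=-2\cos k$, where $k=\pi f$.

Kappus and Wegner [2] explained the anomaly of the Lyapunov exponent at $f=\frac12$. Derrida and Gardner [3] found another at $f=\frac13$ and conjectured one at each rational $f$. Expansions of the phase distribution at these points were constructed by Bovier and Klein and justified by Campanino and Klein [4].

The phase distribution does not determine the statistics of *normalized* eigenfunctions. That requires a generating function (GF) $\Phi(u,\phi)$ of both amplitude and phase. Kravtsov and Yudson [5] solved its transfer-matrix (TM) equation at the single energy $E=0$, and later obtained the moments and tails there [6,7]. They also asserted that the TM equation has an anomalous term of relative order $w^{q-2}$ at every $f=p/q$, and announced a calculation for $q=3$. To our knowledge, neither this term nor the resulting statistics has been published for any $q>2$.

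In this Letter we find both for all coprime $0<p<q$ with $q\ge3$. Put

$$k=\frac{\pi p}{q},\qquad \tau=\frac4\ell=\frac{w}{2\sin^2k},\qquad E=-2\cos k+\tau y\sin k ,$$

so that $\ell$ is the bare localization length and $y$ is the position in the window. We study

$$M_m=\lim_{L\to\infty}\Big\langle\sum_\alpha\delta(E-E_\alpha)|\psi_\alpha(0)|^{2m}\Big\rangle,\qquad R_m=\frac{\ell^{m-1}M_m}{\Gamma(m)M_1}.\tag{2}$$

Here $M_1$ is the density of states and $M_2/M_1$ is the inverse participation ratio (IPR). Normal statistics corresponds to $R_m=1$.

A smooth function of $(E,w)$ has an expansion in $\tau$ whose coefficients are polynomials in $y$. The *anomaly* is the first term that violates this. We write $R\doteq\tau^nh(y)$ if

$$R=\sum_{j\le n}\tau^j\,(\text{polynomial in }y)+\tau^nh(y)+O(\tau^{n+1})$$

uniformly for bounded $y$, with $h\to0$ as $|y|\to\infty$. This defines $h$ uniquely.

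The amplitudes come from the polynomial $c(s)=\sum_{n=0}^{q-2}c_ns^n$ given by

$$c_0=1,\qquad c_n=\frac{\sin k\,\sin2k}{\sin nk\,\sin(n+1)k}\,[s^{n-1}]\,c(s)^3,\tag{3}$$

where $[s^n]$ extracts a coefficient. Define

$$C=[s^{q-2}]c^3,\qquad D_m=[s^{q-m}]c^{2m},\qquad g=-\frac1{\ell\sin2k},\qquad \eta=\frac Cq\,g^{q-2}.\tag{4}$$

We prove that *$C$ and $D_2,\dots,D_q$ never vanish*.

Let $B_j(u)=2u^{j/2}K_j(2\sqrt u)$, $\mu=3q^2+2iqy$ and $\kappa=\sqrt{1+4\mu}$. We show that the GF tends to $B_1(u)$ as $w\to0$, and that its anomaly, in a norm specified below, is

$$\Phi\doteq2\eta\,\mathrm{Re}\big[i^qe^{2iq\phi}\chi(u)\big],\tag{5}$$

$$\chi(u)=\int_0^\infty\frac{du'}{u'^2}\,2\sqrt{uu'}\,I_\kappa(2\sqrt{u_<})K_\kappa(2\sqrt{u_>})\,B_{q+1}(u').\tag{6}$$

Here $u_<$ and $u_>$ are the smaller and larger of $u,u'$. For every real $m>1$ other than $2,\dots,q-1$,

$$R_m\doteq2\eta\,\frac{\Gamma(2m+1)\Gamma(m+q)}{\Gamma(2m+q)\Gamma(m-q+1)}\,\mathrm{Re}\big[i^qS_{m,m}\big].\tag{7}$$

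For integer $3\le m\le q$,

$$R_m\doteq2\eta\,g^{q-m}D_m\frac{\Gamma(2q+1)\Gamma(q+m)\Gamma(q)}{\Gamma(2q+m)\Gamma(m)}\,\mathrm{Re}\big[i^{2q-m}S_{m,q}\big].\tag{8}$$

For the IPR,

$$R_2\doteq(-1)^q(q!\,\eta)^2\,\mathrm{Re}\Big[\frac6\mu-\frac{4(4q-1)(q+1)}{q(2q+1)}S_{2,q}\Big].\tag{9}$$

The line shape is an average of complex Lorentzians over a probability measure:

$$S_{m,r}(y)=\frac{1}{Z_{m,r}\Gamma(m+r)}\bigg[\frac{q!\,\Gamma(m-1)\Gamma(m)\Gamma(r)\Gamma(r+1)}{\mu}+\int_0^\infty\frac{\rho(x)\,dx}{\mu+\frac14+x^2}\bigg],\tag{10}$$

$$\rho(x)=\frac{x\sinh2\pi x}{\pi^2\Gamma(q)}\,\big|\Gamma(-\tfrac12+ix)\Gamma(q+\tfrac12+ix)\Gamma(m-\tfrac12+ix)\Gamma(r+\tfrac12+ix)\big|^2,$$

$$Z_{m,r}=\frac{\Gamma(m-1)\Gamma(r)\Gamma(q+m)\Gamma(q+r+1)}{\Gamma(q+m+r)}.$$

—*Derivation of the TM equation.* We first put the exact equations of Refs. [6,8] in operator form. For the solution obeying the left boundary condition, write $\psi_j=a_j$ and $\psi_{j-1}=a_j\cos k+b_j\sin k$. One step of Eq. (1) is the shear $b\to b-va$, with $v=\varepsilon_j/\sin k-\tau y$, followed by a rotation through $k$. The variable $v$ has mean $-\tau y$ and variance $2\tau$.

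Let $\zeta=a+ib=\sqrt u\,e^{i\phi}$, with $\phi$ taken modulo $\pi$, and define

$$\Phi_j(u,\phi)=\pi\Big\langle\delta(\phi-\phi_j)\exp\Big[-\frac{\tau u}{a_j^2+b_j^2}\sum_{i<j}\psi_i^2\Big]\Big\rangle .$$

Linear maps of unit determinant transport $\Phi/u$ as a scalar. *An operator in $a,b$ will always act on $\Phi/u$, the result being multiplied by $u$.* Averaging the shear and including site $j$ in the exponent gives

$$\Phi_{j+1}=Ue^{\tau G}\Phi_j,\qquad U=e^{-k\partial_\phi},\qquad G=X^2-yX-a^2,\qquad X=a\partial_b.\tag{11}$$

This equation conserves the *weight* $\int_0^\pi\Phi(0,\phi)\,d\phi/\pi$, which equals one.

Let $\psi^\mp$ be the left and right solutions with $\psi^\mp_0=1$. The inverse of the diagonal Green function at site 0 is $\Delta=\varepsilon_0-E-\psi^-_{-1}-\psi^+_1$, and

$$-\partial_E\Delta=\mathcal N\equiv1+\sum_{j<0}(\psi_j^-)^2+\sum_{j>0}(\psi^+_j)^2.$$

The sum in Eq. (2) therefore equals $\delta(\Delta)\mathcal N^{1-m}$. Moreover $\Delta=-\sin k\,(\tan\phi+\tan\phi')$. Here $\phi$ is the left phase after the shear at site 0, and $\phi'$ is the independent phase of the reflected right solution before it. Insert $\Gamma(m-1)\mathcal N^{1-m}=\int_0^\infty s^{m-2}e^{-s\mathcal N}ds$ with $s=\tau a^2$. This gives $R_m=\hat M_m/\hat M_1$, where

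$$\hat M_m=\frac{4^m\,(\tilde\Phi,|a|^{2m}\tilde\Phi)}{2\Gamma(m-1)\Gamma(m)},\qquad \hat M_1=2(\tilde\Phi,a^2\tilde\Phi)_0,\qquad\tilde\Phi=e^{\tau G/2}\Phi,\tag{12}$$

$$(\Phi,\Phi')=\int_0^\infty\frac{du}{u^2}\int_0^\pi\frac{d\phi}\pi\,\Phi(u,\phi)\Phi'(u,-\phi).$$

In $(\ ,\ )_0$ the integral $\int du/u^2$ is replaced by $\lim_{u\to0}u^{-1}$. We have split $e^{\tau G}$ between the two factors, using $G^{\mathsf T}=G$ for the transpose with respect to this pairing. Also $U^{\mathsf T}=U$. The zero mode $\tilde\Phi$ is a fixed point of $T=e^{\tau G/2}Ue^{\tau G/2}=T^{\mathsf T}$.

—*Separation of harmonics.* We work with formal series in $\tau$ for now and justify them afterwards. Write

$$X=\tfrac12(\partial_\phi+Y_++Y_-),\qquad Y_+=-i\zeta\partial_{\bar\zeta},\qquad Y_-=i\bar\zeta\partial_\zeta=Y_+^{\mathsf T}.$$

With $\theta=u\partial_u$, the action on harmonics of $\Phi$ is

$$Y_\pm\,e^{2in\phi}h(u)=\mp i\,e^{2i(n\pm1)\phi}(\theta-1\mp n)h(u).\tag{13}$$

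Let $\mathcal A$ be the span of nonempty products of $Y_\pm$, $\partial_\phi$, $\zeta^2$, $\bar\zeta^2$ and $u$. By Eq. (13), operators in $\mathcal A$ produce functions of zero weight.

The *degree* of an operator is the polynomial degree of its coefficients in $\zeta,\bar\zeta$. The degree of a commutator is at most the sum of the degrees minus one. An operator $O$ has *charge* $\sigma$ if $[\partial_\phi,O]=i\sigma O$, and then $UOU^{-1}=e^{-i\sigma k}O$. Both $\zeta$ and $\partial_{\bar\zeta}$ have charge one. A monomial in $\mathcal A$ has no more derivatives than coordinates. Hence an element of degree $d$ has charges at most $2d$, and its part of charge $2d$ is a multiple of $Y_+^d$.

Consider series $\sum_{n\ge1}\tau^nO_n$ in which $O_n\in\mathcal A$ is real, polynomial in $y$, and of degree at most $n+1$. They form a Lie algebra $\mathfrak g$ containing $\tau G$. The Baker–Campbell–Hausdorff formula gives $T=U^{1/2}e^\Omega U^{1/2}$ with $\Omega=\Omega^{\mathsf T}\in\mathfrak g$.

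We now follow Birkhoff's normal-form procedure. Replacing $T$ by $e^{-\tau^nV}Te^{\tau^nV}$ leaves the lower orders unchanged and adds $-2i\sin(\sigma k/2)V^{(\sigma)}$ to the charge-$\sigma$ part $\Omega_n^{(\sigma)}$. The choice

$$V=\sum_{\sigma\notin2q\mathbb Z}\frac{\Omega_n^{(\sigma)}}{2i\sin(\sigma k/2)}$$

removes all charges not divisible by $2q$. Since transposition reverses charge, $V^{\mathsf T}=-V$, so the symmetry of $\Omega$ survives. Doing this for $n=1,2,\dots$ and finally setting $\Lambda=U^{-1/2}\Omega U^{1/2}$, we obtain

$$W^{-1}TW=Ue^\Lambda,\qquad W^{\mathsf T}=W^{-1},\qquad\Lambda=\Lambda^{\mathsf T}\in\mathfrak g,\qquad[U,\Lambda]=0.\tag{14}$$

For $q\ge3$ the first term is the neutral part of $G$:

$$\Lambda_1=\tfrac12\big[\mathcal H+\tfrac34\partial_\phi^2-y\partial_\phi\big],\qquad\mathcal H=u^2\partial_u^2-u.\tag{15}$$

By the degree bound $\Lambda_1,\dots,\Lambda_{q-2}$ are neutral, and

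$$\Lambda_{q-1}=\text{neutral part}+A\,(Y_+^q+Y_-^q).\tag{16}$$

The leading anomalous operator is thus fixed up to one real number $A$.

—*Amplitude of the anomaly.* Both $a$ and $\partial_b$ commute with $G$, and so do $[G,b]$ and $[G,\partial_a]$. This gives two exact equations of motion:

$$\begin{aligned}TaT^{-1}+T^{-1}aT-2a\cos k&=\tau\sin k\,(2a^2\partial_b-ya),\\ T\partial_bT^{-1}+T^{-1}\partial_bT-2\partial_b\cos k&=\tau\sin k\,(2a\partial_b^2-y\partial_b-2a).\end{aligned}\tag{17}$$

At order $\tau^n$, each monomial of $W^{-1}aW$ has at most $n+1$ coordinates and $n$ derivatives. For $W^{-1}\partial_bW$ these numbers are $n$ and $n+1$. The parts of maximal charge $2n+1$ therefore sum to

$$\tfrac12\zeta\,\alpha(\tau Y_+)\qquad\text{and}\qquad-i\partial_{\bar\zeta}\,\beta(\tau Y_+),$$

where $\alpha,\beta$ are power series with $\alpha_0=\beta_0=1$. All factors here commute.

Conjugate Eq. (17) by $W$ and collect charge $2n+1$ at order $\tau^n$, for $1\le n\le q-1$. On the right only the cubic terms reach this charge. On the left, neutral terms of $\Lambda$ raise the order without raising the charge, and so drop out. The only contribution of $\Lambda$ is $[AY_+^q,a]=-\frac i2qA\,\zeta Y_+^{q-1}$. Hence

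$$-4\sin nk\,\sin(n+1)k\;\alpha_n+2qA\sin k\;\delta_{n,q-1}=\sin k\;[s^{n-1}]\alpha^2\beta .\tag{18}$$

For $n\le q-2$, $\beta_n$ obeys the same equation with $\alpha\beta^2$ on the right. By induction $\tau^n\alpha_n=\tau^n\beta_n=g^nc_n$. At $n=q-1$ the first term of Eq. (18) vanishes, leaving

$$\tau^{q-2}A=\eta/2 .\tag{19}$$

For $p=1$ all sines in Eq. (3) are positive, so $C>0$ and $D_m>0$. For general $p$ the signs vary, and cancellation has to be excluded. With $\omega=e^{2\pi ip/q}$, the prefactor in Eq. (3) is

$$\omega^{n-1}\frac{(\omega-1)(\omega^2-1)}{(\omega^n-1)(\omega^{n+1}-1)}.$$

Thus $C$ and $D_m$ are rational functions of $\omega$ with rational coefficients. All primitive $q$-th roots of unity have the same minimal polynomial. A zero at one of them would therefore be a zero at $p=1$, which is impossible.

We also need the identity

$$D_2=2(q-1)C/q.\tag{20}$$

Differentiating $c^4$ gives $(q-2)D_2=4\sum_{n=1}^{q-2}nt_n$, where $t_n=c_n[s^{q-2-n}]c^3$. The prefactor in Eq. (3) is invariant under $n\to q-1-n$, and hence so is $t_n$. The right side is then $2(q-1)\sum_{n=1}^{q-2} t_n=2(q-1)(D_2-C)$, which proves Eq. (20).

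—*Solution for the zero mode.* We use the Bessel identities

$$B_j'=-B_{j-1},\qquad B_{j+1}=jB_j+uB_{j-1},\qquad B_{-j}=u^{-j}B_j,\qquad B_{j+1}(0)=j!.$$

They imply $\mathcal HB_1=0$ and, with Eq. (13),

$$Y_+^jB_1=i^je^{2ij\phi}B_{j+1}.\tag{21}$$

Let $\mathcal F$ consist of finite sums of terms $e^{2in\phi}h(u)$ with $h$ smooth for $u>0$. We require that, for all $j\ge0$, $\theta^jh$ decreases faster than any power at infinity and $\theta^j[h-h(0)]=O(u^{3/4})$ at zero. The algebra $\mathcal A$ preserves $\mathcal F$.

On the $n$-th harmonic $-2\Lambda_1=\mu_n-\mathcal H$, with $\mu_n=3n^2+2iny$. To invert it on $h$, apply the Green function in Eq. (6), with $\mu$ replaced by $\mu_n$, to $h-h(0)B_1$. For $n\ne0$ add $h(0)B_1/\mu_n$. For $n=0$ we require $h(0)=0$.

The result lies in $\mathcal F$. Indeed $\mathrm{Re}\,\kappa\ge1$, so the Green function and its $\theta$-derivative are $O(u_<)$ at small arguments. At large arguments they are bounded by powers times $e^{-2|\sqrt u-\sqrt{u'}|}$. Higher derivatives follow from the differential equation. The only homogeneous solutions in $\mathcal F$ are the multiples of $B_1$, at $n=0$. Thus $\Lambda_1$ is invertible on the zero-weight functions of $\mathcal F$.

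Consequently $\Lambda\Psi=0$ has a unique formal solution $\Psi=B_1+O(\tau)$ of unit weight with coefficients in $\mathcal F$. Its harmonics are multiples of $q$, so $U\Psi=\Psi$, and $W\Psi$ is a formal fixed point of $T$.

The neutral part of $\Lambda$ alone has a $\phi$-independent solution $\Psi_{\rm reg}$. Its coefficients are polynomials in $y$, because $\mu_0=0$. Equations (16), (19) and (21) give the remaining terms:

$$\begin{aligned}\text{nonzero harmonics of }\Psi&=2\eta\,\mathrm{Re}[i^qe^{2iq\phi}\chi]+O(\tau^{q-1}),\\ \text{zero harmonic of }\Psi&=\Psi_{\rm reg}+\eta^2\xi+O(\tau^{2q-3}),\end{aligned}\tag{22}$$

where

$$(\mu-\mathcal H)\chi=B_{q+1},\qquad-\mathcal H\xi=2(-1)^q\,\mathrm{Re}\,\theta(\theta+1)\cdots(\theta+q-1)\chi,\qquad\xi(0)=0.\tag{23}$$

The first equation is solved by Eq. (6). The operator $e^{-\tau G/2}W=1+O(\tau)$ has coefficients polynomial in $y$. Hence the series $\Phi=e^{-\tau G/2}W\Psi$ satisfies Eq. (5).

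—*Uniqueness and accuracy of the solution.* We now prove that this series is asymptotic to the true GF, with $L\to\infty$ taken first. Write $\Phi=P(\phi)e^{-u}+uF$ and use the norm

$$\|\Phi\|=\|P\|_{L^2(0,\pi)}+\|F\|_{L^2(\mathbb R^2)}.$$

It is finite on $\mathcal F$. A shear changes $u$ by a factor between $(2+v^2)^{-1}$ and $2+v^2$, so its norm grows at most polynomially in $v$. Thus $e^{sG}$ is uniformly bounded for $0\le s\le1$. The evolution (11) is triangular: $P$ evolves on its own and feeds $F$ through a bounded operator. Below, the constants in $\lesssim$ and the rate $\delta>0$ are independent of $n$, of small $\tau$ and of bounded $y$.

*(a) Growth of vectors.* Let $\Pi_n$ be the random matrix of $n$ steps and $e$ a unit vector. Then

$$\langle|\Pi_n^{\pm1}e|^{-1}\rangle\lesssim e^{-\delta\tau n}.\tag{24}$$

For a fixed number $N$ of steps, the average is $1+O(\tau^2)$ plus $\tau$ times a sum of $N$ rotated copies of $X^2\pm yX$, applied to $(a^2+b^2)^{-1/2}$. The neutral parts contribute $-N/8$. The charged parts are bounded in $N$, because $e^{2ik}\ne1$ and $e^{4ik}\ne1$. For a large fixed $N$ the average is therefore at most $1-\tau$, uniformly in $e$. Independence of successive blocks gives Eq. (24).

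*(b) Decay of $F$.* If $P=0$, then $|F_n(x)|\le\langle|F(\Pi_n^{-1}x)|\rangle$ for $x\in\mathbb R^2$. The Cauchy–Schwarz inequality and Eq. (24) give

$$|F_n(x)|^2\lesssim e^{-\delta\tau n}|x|^{-1}\big\langle|\Pi_n^{-1}x|\,|F(\Pi_n^{-1}x)|^2\big\rangle .$$

Integrate, substitute $x\to\Pi_nx$, and use Eq. (24) again. The result is $\|F_n\|\lesssim e^{-\delta\tau n}\|F\|$.

*(c) Decay of $P$.* We use the contraction argument of Le Page [9]. Two phases driven by the same disorder satisfy

$$|\sin(\phi_n-\phi_n')|=\frac{|\sin(\phi-\phi')|}{|\Pi_ne|\,|\Pi_ne'|}.$$

By Eq. (24), $\langle|\sin(\phi_n-\phi'_n)|^{1/2}\rangle\lesssim e^{-\delta\tau n}$. Let $Qh(\phi)=\langle h(\phi_1)\rangle$. Functions in the Sobolev space $H^1$ are $\frac12$-Hölder, so the oscillation of $Q^nh$ is $\lesssim e^{-\delta\tau n}\|h\|_{H^1}$.

Next, $Q=\mathcal KU^{-1}$, where $\mathcal K$ is a Gaussian convolution in $\tan\phi$, bounded on $L^2$ and on $H^1$. Put $\gamma=\cos^2\phi$, so that $\gamma\partial_\phi=\partial/\partial\tan\phi$. A shear changes $\gamma$ by at most a factor $2(1+v^2)$. Differentiating the Gaussian kernel gives

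$$\|\gamma\mathcal Kh\|_{H^1}+\|\mathcal K(\gamma h)\|_{H^1}\lesssim\tau^{-1/2}\|h\|_{L^2}.$$

In $Q^2=\mathcal KU^{-1}\mathcal KU^{-1}$, insert after the leftmost $\mathcal K$ the identity $1=\gamma(\phi)/d+\gamma(\phi+k)/d$, where $d=\gamma(\phi)+\gamma(\phi+k)>0$. One of the two bounds applies to each term, so $\|Q^2h\|_{H^1}\lesssim\tau^{-1/2}\|h\|_{L^2}$. By duality, a function $P$ of zero mean obeys $\|P_n\|\lesssim\tau^{-1/2}e^{-\delta\tau n}\|P\|$.

*(d) Remainders.* On functions of zero weight, (b) and (c) give

$$\|(Ue^{\tau G})^n\|\lesssim\tau^{-1/2}(n+1)e^{-\delta\tau n},\qquad\|(1-Ue^{\tau G})^{-1}\|\lesssim\tau^{-5/2}.\tag{25}$$

After the first shear at the wall, the GF is a smooth function of $\phi$ times $e^{-\tau a^2}$, and has finite norm. Differences of successive iterates have zero weight. By Eq. (25), $\Phi_j$ converges to the unique fixed point $\Phi$ of unit weight.

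Let $\Phi^{(N)}$ be the formal series truncated at order $N$. Taylor's formula for $e^{\tau G}$ with integral remainder gives $\|(1-Ue^{\tau G})\Phi^{(N)}\|=O(\tau^{N+1})$. Hence $\|\Phi-\Phi^{(N)}\|=O(\tau^{N-3/2})$. Applying this at order $N+3$ improves the error to $O(\tau^{N+1})$.

Finally, $e^{\tau G/2}$ contains the factor $e^{-\tau a^2/2}$. For $m>1$ the quadratic form in Eq. (12) is therefore $\lesssim\tau^{-m}\|\Phi\|^2$, and for $m=1$ it is $\lesssim\|P\|^2$. These fixed powers of $\tau$ are absorbed by increasing $N$. The Taylor expansion of $e^{\tau G/2}\Phi^{(N)}$ is valid inside the form, because $|a|^m$ commutes with $G$. So the moments may be computed from the formal series to any order.

—*Statistical moments.* We need the integral [10]

$$\int_0^\infty u^{s-1}B_iB_j\,du=\frac{\Gamma(s)\Gamma(s+i)\Gamma(s+j)\Gamma(s+i+j)}{\Gamma(2s+i+j)}.\tag{26}$$

On $L^2(du/u^2)$ the operator $-\mathcal H$ has eigenfunctions $e_x=u^{1/2-ix}B_{2ix}$ with eigenvalues $\frac14+x^2$, $x>0$. The Plancherel measure is $\pi^{-2}x\sinh(2\pi x)\,dx$; this is the Kontorovich–Lebedev transform. By Eq. (26),

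$$\int_0^\infty u^{m-2}B_{r-m+1}\,e_x\,du=\frac{|\Gamma(m-\frac12+ix)\Gamma(r+\frac12+ix)|^2}{\Gamma(m+r)}.$$

Split $B_{q+1}$ into the zero mode $q!B_1$ and the square-integrable function $B_{q+1}-q!B_1$. The transform of the latter is the right side above at $m=0$, $r=q$. To see this, multiply the function by $u^m$ and continue analytically to $m=0$. The $B_1$ term drops out because it carries a factor $1/\Gamma(2m)$. Parseval's formula now gives

$$\int_0^\infty u^{m-2}B_{r-m+1}\,\chi\,du=Z_{m,r}S_{m,r},\tag{27}$$

with $S_{m,r}$ as in Eq. (10). The measure in Eq. (10) has unit mass because $Z_{m,r}=\int u^{m-2}B_{r-m+1}B_{q+1}du$. It is the orthogonality measure of the Wilson polynomials [11]. Positivity shows that $\mathrm{Re}\,S_{m,r}>0$, and that $\mathrm{Im}\,S_{m,r}\ne0$ for $y\ne0$. Thus the anomalies (7) and (8) do not vanish identically.

The $n$-th harmonic of $|\cos\phi|^{2m}$ is

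$$\frac{4^{-m}\,\Gamma(2m+1)}{\Gamma(m+n+1)\Gamma(m-n+1)}.$$

At order zero, Eqs. (12) and (26) give $\hat M_m=1$. At order $\tau^{q-2}$, the cross terms of $B_1$ with Eq. (5) give Eq. (7). They vanish for integer $m<q$, including $m=1$.

For integer $m\le q$ we use $W^{\mathsf T}=W^{-1}$ to write

$$(\tilde\Phi,a^{2m}\tilde\Phi)=\big(\Psi,(W^{-1}aW)^{2m}\Psi\big).$$

For $m\ge2$ the factor $a^{2m}$ removes the boundary terms at $u=0$. For $(\ ,\ )_0$ the same identity holds because $Y_\pm$ and $\partial_\phi$ produce functions of zero weight.

At order $\tau^n$ the operator $(W^{-1}aW)^{2m}$ has charges at most $2m+2n$. Charge $2q$ first appears at order $\tau^{q-m}$. For $m\ge2$ this term is

$$4^{-m}g^{q-m}D_m\,\zeta^{2m}Y_+^{q-m}.$$

It and its conjugate connect $B_1$ with the harmonics $\pm q$ in Eq. (22). By Eqs. (21) and (27), their contribution to $\hat M_m$ is the right side of Eq. (8), of order $\tau^{2q-2-m}$. By Eq. (22), the other non-polynomial terms start at order $\tau^{2q-4}$, and the same is true of $\hat M_1$. This proves Eq. (8) for $m\ge3$.

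—*Inverse participation ratio.* At $m=2$ these two orders coincide. Put $\chi_0=\chi(0)=q!/\mu$. Then $R_2\doteq(-1)^q\eta^2\,\mathrm{Re}(J_1+J_2+J_3)$, with three contributions.

The term just discussed gives, by Eq. (20),

$$J_1=-4(q-1)\int_0^\infty B_{q-1}\chi\,du .$$

The correction to the zero harmonic contributes $6\eta^2\int B_1\xi\,du$. Use $\mathcal H(uB_2)=-3u^2B_1$ and Eq. (23), and integrate by parts $q$ times. Only the first of these integrations has a boundary term:

$$J_2=4\int_0^\infty B_2\,\theta(\theta+1)\cdots(\theta+q-1)\chi\,\frac{du}u=4\int_0^\infty uB_{q-2}\chi\,du-4(q-1)!\,\chi_0 .$$

The terms quadratic in $\chi$, in $\hat M_2$ and in the denominator $\hat M_1$, give

$$J_3=6\int_0^\infty\chi^2du-2\chi_0^2 .$$

To evaluate $J_3$, put $B=B_{q+1}$, $h=B-2uB'$, $z=u^2-2\mu u$, and

$$\mathcal J=z\chi'^2-z'\chi\chi'+\Big[1-\frac{z(u+\mu)}{u^2}\Big]\chi^2+\frac{2zB\chi}{u^2}+\frac{2B^2}u-2(h\chi'-h'\chi).$$

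The equation $u^2\chi''=(u+\mu)\chi-B$ implies

$$\mathcal J'=-3\chi^2-2\big[B_q+(2q+1)B_{q-1}\big]\chi .$$

Since $\mathrm{Re}\,\kappa>3$, we have $\chi=\chi_0+\chi_1u+O(u^2)$, with $\mu\chi_1+\chi_0=-(q-1)!$. The poles of $\mathcal J$ at $u=0$ cancel, leaving $\mathcal J(0)=\chi_0^2+(3q+2)(q-1)!\,\chi_0$. Hence

$$J_3=2(3q+2)(q-1)!\,\chi_0-4\int_0^\infty\big[B_q+(2q+1)B_{q-1}\big]\chi\,du .$$

Using $uB_{q-2}=B_q-(q-1)B_{q-1}$, we find

$$J_1+J_2+J_3=6\,q!\,\chi_0-4(4q-1)\int_0^\infty B_{q-1}\chi\,du .$$

With Eq. (27) this is Eq. (9).

It remains to find the sign at $y=0$. Since $-\mathcal HB_{q+1}=quB_q$, the mean eigenvalue of $-\mathcal H$ in the measure defining $S_{2,q}$ is

$$\frac q{Z_{2,q}}\int_0^\infty uB_{q-1}B_q\,du=\frac{q^2}{2q+2}.$$

Jensen's inequality gives $3q^2S_{2,q}(0)\ge(6q+6)/(6q+7)>q/(q+1)$. Also $4(4q-1)/(2q+1)>6$ for $q\ge3$. The bracket in Eq. (9) is therefore strictly negative at $y=0$. *The IPR anomaly is present at every $p/q$, and its sign at the center of the window is $(-1)^{q+1}$.*

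—*Conclusion and discussion.* Equations (5)–(10) extend the band-center solution of Refs. [5,6] to all other rational fillings. They confirm the order $w^{q-2}$ predicted for the GF in Ref. [5]. They also show that the integer moments below the $q$-th have weaker anomalies, each of its own order.

For irrational $f$, the construction (14) removes every charge and the estimates (24) and (25) still hold. All expansion coefficients are then polynomials in $y$. Together with the known case $f=\frac12$, this shows that the moments have anomalies at finite order in $w$ exactly at the rational fillings.

The first amplitudes are $C=3$ for $q=3$ and $C=12$ for $q=4$. For $q=5$ they are $C=(-25\pm45\sqrt5)/2$, with the upper sign for $p=1,4$. At $f=\frac13$ we have $\eta=-w/(3\sqrt3)$ and $\mu=27+6iy$, so that

$$R_3\doteq-\frac{10w}{7\sqrt3}\,\mathrm{Im}\,S_{3,3},\qquad R_2\doteq\frac{4w^2}3\,\mathrm{Re}\Big[\frac{176}{21}S_{2,3}-\frac6\mu\Big].$$

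The anomaly of the phase distribution involves only $\chi(0)=q!/\mu$, a single Lorentzian. Normalizing the eigenfunction adds the continuum of widths in Eq. (10), and with it a branch cut in $y$.

The results hold at fixed $q$ and $m$ as $w\to0$; we do not claim uniformity in these parameters. The case $q=2$ is not covered, since its anomalous operator enters at leading order and requires the separation of variables found in Ref. [5].

**References**

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] M. Kappus and F. Wegner, Z. Phys. B **45**, 15 (1981).

[3] B. Derrida and E. Gardner, J. Phys. (Paris) **45**, 1283 (1984).

[4] A. Bovier and A. Klein, J. Stat. Phys. **51**, 501 (1988); M. Campanino and A. Klein, Commun. Math. Phys. **130**, 441 (1990).

[5] V. E. Kravtsov and V. I. Yudson, arXiv:0806.2118.

[6] V. E. Kravtsov and V. I. Yudson, Phys. Rev. B **82**, 195120 (2010), arXiv:1011.4416; Ann. Phys. **326**, 1672 (2011), arXiv:1011.1480.

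[7] V. E. Kravtsov and V. I. Yudson, arXiv:1208.4789.

[8] A. Ossipov and V. E. Kravtsov, Phys. Rev. B **73**, 033105 (2006). For a probabilistic treatment of the matching of left and right solutions, see R. Ducatez, arXiv:1711.11302.

[9] See P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, 1985).

[10] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, formula 6.576.4.

[11] J. A. Wilson, SIAM J. Math. Anal. **11**, 690 (1980).
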